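\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uxa}{(\underline{X},\underline{A})}
\newcommand{\uey}{(\underline{E},\underline{Y})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MMF}{\mathrm{MMF}}

\begin{document}

\title[A short proof of Moore's conjecture for moment-angle complexes]
{A short proof of Moore's conjecture for generalized moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit collapse map retracts a wedge of two spheres off a generalized
moment-angle complex whenever two minimal missing faces meet. This gives short
proofs of two theorems of Hao, Sun and Theriault: Moore's Conjecture for these
complexes, and the ellipticity criterion for polyhedral products.
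\end{abstract}

\maketitle

\section{Introduction}

Moore's Conjecture predicts that the rational homotopy of a finite complex
decides whether the torsion in its homotopy groups is bounded. Call a
path-connected space $X$ \emph{elliptic} if $\pi_n(X)\otimes\Q=0$ for all but
finitely many $n\geq 2$, and \emph{hyperbolic} otherwise. Say that $X$ \emph{has
an exponent} at a prime $p$ if one power of $p$ annihilates the $p$-primary
torsion of $\pi_n(X)$ for all $n\geq 2$.
\medskip

\noindent\textbf{Moore's Conjecture}: For a finite, simply-connected
$CW$-complex, these three properties are equivalent:
\begin{itemize}
\item[(a)] being elliptic;
\item[(b)] having an exponent at every prime;
\item[(c)] having an exponent at some prime.
\end{itemize}
\medskip

The model cases are a sphere, which has all three properties~\cite{J,To}, and
a wedge of two spheres, which has none~\cite{NS}. Beyond these, elliptic
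complexes have exponents at almost all primes~\cite{MW}, and hyperbolic
torsion-free suspensions have no exponent at any odd prime~\cite{Sel}.

This paper is concerned with the conjecture for polyhedral products. Let $K$ be
a simplicial complex on the vertex set $[m]=\{1,\ldots,m\}$, so that every
singleton is a face, and let $\uxa=\{(X_i,A_i)\}_{i=1}^m$ be a sequence of
pointed $CW$-pairs. The \emph{polyhedral product} is
\[
\uxa^K=\Big\{x\in\prod_{i=1}^m X_i\ \Big|\ \{i\mid x_i\notin A_i\}\in K\Big\}.
\]
When the pairs are discs and their boundary spheres it is called a
\emph{generalized moment-angle complex}. A \emph{minimal missing face} of $K$
is a subset of $[m]$ that is not in $K$ although all its proper subsets are.
We give new proofs of the following two theorems of Hao, Sun and
Theriault~\cite[Theorems 1.1 and 1.2]{HST}.

\begin{theorem}\label{main}
Let $K$ be a simplicial complex on $[m]$ and let
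$(X_i,A_i)=(D^{n_i},S^{n_i-1})$, where $n_i\geq 2$ for all $i$. Then:
\begin{itemize}
\item[(a)] $\uxa^K$ is elliptic exactly when the minimal missing faces of $K$
are pairwise disjoint;
\item[(b)] $\uxa^K$ satisfies Moore's Conjecture.
\end{itemize}
\end{theorem}

\begin{theorem}\label{criterion}
Let $K$ be a simplicial complex on $[m]$ and let $\uxa$ be a sequence of
pointed, path-connected $CW$-pairs. Assume that the homotopy fibre $Y_i$ of
$A_i\to X_i$ is rationally nontrivial for every $i$. Then $\uxa^K$ is elliptic
exactly when all of the following hold:
\begin{itemize}
\item[(i)] every $X_i$ is elliptic;
\item[(ii)] the minimal missing faces of $K$ are pairwise disjoint;
\item[(iii)] $Y_v$ is a rational sphere for every vertex $v$ that lies in a
minimal missing face.
\end{itemize}
\end{theorem}

The fibres need not be nilpotent, so we fix the terminology. A space is
\emph{rationally nontrivial} if it has nonzero rational homology in some
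positive degree, and is a \emph{rational sphere} if it has the rational homology
of a sphere. For connected nilpotent spaces these are the usual notions.

Theorem~\ref{main}(a) with all $n_i=2$ is due to Bahri, Bendersky, Cohen and
Gitler~\cite{BBCG2}, and Theorem~\ref{criterion} extends results of F\'elix and
Tanr\'e~\cite{FT}. We keep the plan of~\cite{BBCG2} and~\cite{HST}: disjoint
minimal missing faces give a product of spheres, while two that meet give a
wedge of spheres as a retract. The work lies in producing this retraction.
In~\cite{BBCG2} it is obtained rationally, by an induction and a dimension count
that uses the suspension splitting of~\cite{BBCG1}. In~\cite{HST} it is obtained
integrally. There one passes to a full subcomplex, enlarges it to a complex with
only two minimal missing faces, analyses the star, link and deletion of a common
vertex, identifies the resulting homotopy pushout as a join, and applies the
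suspension splitting. Later work of Boyde~\cite{B} and Eldridge~\cite{E} quotes
this integral retraction.

The new point is that the retraction can simply be written down. In the setting
of Theorem~\ref{main}, the coordinates indexed by a minimal missing face
$\sigma$ project $\uxa^K$ onto a sphere $J_\sigma$. Suppose that $w$ lies in two
such faces $\sigma$ and $\tau$. Take an open top cell of $J_\sigma$ on which
$x_w$ is on the boundary of its disc, and one of $J_\tau$ on which $x_w$ is in
the interior. No point projects into both cells. So collapsing the complements
of the cells gives a map to a \emph{wedge} of two spheres, and this is the
retraction. It replaces all the steps of~\cite{HST} listed above, and it works
unchanged in the generality needed for Theorem~\ref{criterion}. Combining maps
with disjoint supports in this way is the classical pinch construction, but we
have not found it applied to this problem.

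The proof of Theorem~\ref{main} consists of Lemmas~\ref{coordinates}
and~\ref{collapse} and Proposition~\ref{retract}, together with the classical
facts about spheres in Theorem~\ref{classical}, which are also used
in~\cite{HST}. The other two lemmas are needed only for Theorem~\ref{criterion}.

\section{Polyhedral product ingredients}\label{sec:poly}

The facts in this section are known, and are proved here in the form in which
they will be used. Products carry the compactly generated topology, and
basepoints, written $*$, are $0$-cells.

Let $\uey$ be a sequence of pointed $CW$-pairs in which \emph{each $E_i$ is
contractible}. The main example is $(E_i,Y_i)=(D^{n_i},S^{n_i-1})$. For a
nonempty set $\sigma\subseteq[m]$ put
\[
J_\sigma=\Big\{x\in\prod_{i\in\sigma}E_i\ \Big|\
x_i\in Y_i\text{ for some }i\in\sigma\Big\}.
\]
Write $x_\sigma$ for the projection of $x\in\prod_{i=1}^mE_i$ to
$\prod_{i\in\sigma}E_i$, and $\MMF(K)$ for the set of minimal missing faces
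of $K$. Each of these has at least two vertices, and none contains another.

\begin{lemma}[{cf.~\cite{BBCG2,DS}}]\label{coordinates}
The following hold:
\begin{itemize}
\item[(a)] $x\in\uey^K$ if and only if $x_\sigma\in J_\sigma$ for every
$\sigma\in\MMF(K)$;
\item[(b)] for $\sigma\in\MMF(K)$, setting the coordinates outside $\sigma$
equal to $*$ defines a map $\iota_\sigma\colon J_\sigma\to\uey^K$;
\item[(c)] if the minimal missing faces are pairwise disjoint then
$\uey^K\simeq\prod_{\sigma\in\MMF(K)}J_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\{i\mid x_i\notin Y_i\}$ is in $K$ exactly when it contains no minimal
missing face, which is~(a). For a point in the image of $\iota_\sigma$ this set
is a proper subset of $\sigma$, which gives~(b). In~(c) the conditions of~(a)
involve disjoint sets of coordinates. Hence $\uey^K$ is the product of the
$J_\sigma$ and of the contractible spaces $E_i$ for which $i$ is in no minimal
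missing face.
\end{proof}

Next we collapse part of $J_\sigma$. For $|\sigma|\geq2$ and $v\in\sigma$, let
\[
B_{\sigma,v}=\{x\in J_\sigma\mid x_v=*,\text{ or }x_i\in Y_i
\text{ for some }i\in\sigma\setminus\{v\}\},
\]
and let $q_{\sigma,v}\colon J_\sigma\to Q_{\sigma,v}=J_\sigma/B_{\sigma,v}$ be
the quotient map. For discs, $J_\sigma$ is the boundary sphere of
$\prod_{i\in\sigma}D^{n_i}$ and $B_{\sigma,v}$ is the complement of an open top
cell. The homotopy type found in the next lemma goes back to Porter~\cite{P};
see also~\cite{GT}.

\begin{lemma}\label{collapse}
The map $q_{\sigma,v}$ is a pointed homotopy equivalence, and
$Q_{\sigma,v}\simeq\Sigma^{|\sigma|-1}\bigwedge_{i\in\sigma}Y_i$.
\end{lemma}

\begin{proof}
Put $P=\prod_{i\in\sigma\setminus\{v\}}E_i$ and $P'=J_{\sigma\setminus\{v\}}$.
Then
\[
J_\sigma=(Y_v\times P)\cup(E_v\times P'),\qquad
B_{\sigma,v}=(*\times P)\cup(E_v\times P').
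\]
A contraction of $E_v$ that fixes $*$ deforms $B_{\sigma,v}$ onto $*\times P$,
which is contractible. So $q_{\sigma,v}$ collapses a contractible subcomplex,
and is a pointed homotopy equivalence. The same two formulas give
\[
Q_{\sigma,v}=Y_v\wedge(P/P')
=Y_v\wedge\bigwedge_{i\in\sigma\setminus\{v\}}E_i/Y_i,
\]
and $E_i/Y_i\simeq\Sigma Y_i$ because $E_i$ is contractible.
\end{proof}

General pairs are reduced to this setting by the fibration
of~\cite[Section 2]{HST}; see also~\cite{DS}.

\begin{lemma}\label{fibre}
Let $\uxa$ be a sequence of pointed, path-connected $CW$-pairs. There are
pointed $CW$-pairs $(E_i,Y_i)$, with $E_i$ contractible and $Y_i$ homotopy
equivalent to the homotopy fibre of $A_i\to X_i$, such that $\uey^K$ is
path-connected and for every $n\geq2$ there is an exact sequence
\[
0\longrightarrow\pi_n(\uey^K)\longrightarrow\pi_n(\uxa^K)
\longrightarrow\bigoplus_{i=1}^m\pi_n(X_i)\longrightarrow0.
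\]
\end{lemma}

\begin{proof}
Let $E_i$ be the space of paths in $X_i$ that start at $*$, and let $Y_i$ consist
of those that end in $A_i$. The preimage of $\uxa^K$ under the path fibration
$\prod E_i\to\prod X_i$ is $\uey^K$. Thus $\uey^K$ is the homotopy fibre of the
inclusion $j\colon\uxa^K\to\prod X_i$. The space $\uxa^K$ is path-connected and
contains every axis $X_i$, so $j$ is onto on $\pi_n$ for all $n\geq1$. The long
exact sequence now gives the connectivity and the short exact sequences.

It remains to pass to $CW$-pairs. By Milnor's theorem that the maps from a
compact triad to a $CW$-triad form a triad of $CW$ homotopy
type~\cite[Theorem 3]{M}, applied to $([0,1];0,1)$ and $(X_i;*,A_i)$, the pair
$(E_i,Y_i)$ is homotopy equivalent to a $CW$-pair. Replacing it by that pair
preserves the homotopy type of $\uey^K$, since maps and homotopies of pairs can
be applied coordinatewise.
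\end{proof}

\section{Homotopy theoretic ingredients}\label{sec:homotopy}

This section records what is needed about spheres and suspensions.

\begin{theorem}\label{classical}
Let $a,b\geq2$.
\begin{itemize}
\item[(a)] The sphere $S^a$ is elliptic~\cite{Ser} and has an exponent at every
prime~\cite{J,To}.
\item[(b)] The wedge $S^a\vee S^b$ is hyperbolic~\cite{H} and has no exponent at
any prime~\cite{NS}. \qed
\end{itemize}
\end{theorem}

Write $\beta(T)=\dim\widetilde H_*(T;\Q)$, which may be infinite.

\begin{lemma}\label{suspension}
If $T$ is a rationally nontrivial $CW$-complex, then $\Sigma T$ is elliptic if
and only if $\beta(T)=1$.
\end{lemma}

\begin{proof}
If $T$ is connected then $\Sigma T$ is rationally a wedge of $\beta(T)$
simply-connected spheres~\cite[Theorem 24.5]{FHT}, and
Theorem~\ref{classical} applies. If $T$ is disconnected then $\beta(T)\geq2$, and
$T$ retracts onto the disjoint union of a point and a rationally nontrivial
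component $C$. So $S^1\vee\Sigma C$ is a homotopy retract of $\Sigma T$. Its
universal cover is homotopy equivalent to $\Sigma(\bigvee_{\mathbb Z}C)$, which
is hyperbolic by the connected case.
\end{proof}

\section{Moore's conjecture}\label{sec:moore}

Both theorems follow from the next proposition, which
replaces~\cite[Proposition 4.1]{HST}.

\begin{proposition}\label{retract}
Let $\uey$ be a sequence of pointed $CW$-pairs with each $E_i$ contractible. If
$\sigma$ and $\tau$ are distinct minimal missing faces of $K$ with
$\sigma\cap\tau\neq\emptyset$, then the map
\[
\iota=(\iota_\sigma,\iota_\tau)\colon J_\sigma\vee J_\tau\longrightarrow\uey^K
\]
has a left homotopy inverse.
\end{proposition}

\begin{proof}
Choose $w\in\sigma\cap\tau$ and $u\in\tau\setminus\sigma$. By
Lemma~\ref{coordinates}(a) there is a map
\[
r\colon\uey^K\longrightarrow Q_{\sigma,w}\times Q_{\tau,u},\qquad
r(x)=\big(q_{\sigma,w}(x_\sigma),\,q_{\tau,u}(x_\tau)\big).
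\]
If $x_w\in Y_w$ then $x_\tau\in B_{\tau,u}$, because $w\in\tau\setminus\{u\}$.
If $x_w\notin Y_w$ then, as $x_\sigma\in J_\sigma$, some
$i\in\sigma\setminus\{w\}$ has $x_i\in Y_i$, and so $x_\sigma\in B_{\sigma,w}$.
In either case one component of $r(x)$ is the basepoint. Therefore $r$ takes
values in the wedge $Q_{\sigma,w}\vee Q_{\tau,u}$.

On the image of $\iota_\sigma$ we have $x_u=*$, so $x_\tau\in B_{\tau,u}$. On the
image of $\iota_\tau$ we have $x_i=*\in Y_i$ for every $i$ in the nonempty set
$\sigma\setminus\tau$, so $x_\sigma\in B_{\sigma,w}$. Hence
\[
r\circ\iota=q_{\sigma,w}\vee q_{\tau,u},
\]
and this is a homotopy equivalence by Lemma~\ref{collapse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $(E_i,Y_i)=(D^{n_i},S^{n_i-1})$ and put $Z=\uey^K$. For $\sigma\in\MMF(K)$,
the space $J_\sigma$ is a sphere of dimension $d_\sigma-1$, where
$d_\sigma=\sum_{i\in\sigma}n_i\geq4$. Give each disc a finite cell structure with
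a single interior cell. A cell of $\prod D^{n_i}$ that is not in $Z$ has
dimension at least $d_\sigma$ for some $\sigma$. So $Z$ is a finite complex
containing the $2$-skeleton of this product, and is simply-connected.

If the minimal missing faces are pairwise disjoint, then by
Lemma~\ref{coordinates}(c) $Z$ is homotopy equivalent to a finite, possibly
empty, product of simply-connected spheres. By Theorem~\ref{classical}(a) it is
elliptic and has an exponent at every prime.

Otherwise Proposition~\ref{retract} shows that $\pi_*(S^a\vee S^b)$ is a direct
summand of $\pi_*(Z)$ for some $a,b\geq2$. By Theorem~\ref{classical}(b), $Z$ is
hyperbolic and has no exponent at any prime. The two cases together prove (a)
and~(b).
\end{proof}

\begin{remark}
The hypothesis $n_i\geq2$ was used only to ensure that $d_\sigma\geq3$. So the
same proof covers Kim's theorem~\cite{K} on real moment-angle complexes, where
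all $n_i=1$ and every minimal missing face has at least three vertices.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Take $\uey$ as in Lemma~\ref{fibre}. By that lemma, $\uxa^K$ is elliptic if and
only if (i) holds and $\uey^K$ is elliptic. For $\sigma\in\MMF(K)$,
Lemma~\ref{collapse} gives $J_\sigma\simeq\Sigma T_\sigma$, where
$T_\sigma=\Sigma^{|\sigma|-2}\bigwedge_{i\in\sigma}Y_i$. By the K\"unneth
theorem, $T_\sigma$ is rationally nontrivial and
$\beta(T_\sigma)=\prod_{i\in\sigma}\beta(Y_i)$.

If (ii) fails, then Proposition~\ref{retract} makes some
$\Sigma(T_\sigma\vee T_\tau)$ a homotopy retract of $\uey^K$. As
$\beta(T_\sigma\vee T_\tau)\geq2$, Lemma~\ref{suspension} shows that $\uey^K$ is
hyperbolic.

If (ii) holds, then $\uey^K\simeq\prod_{\sigma\in\MMF(K)}\Sigma T_\sigma$ by
Lemma~\ref{coordinates}(c). By Lemma~\ref{suspension} this product is elliptic if
and only if $\beta(Y_v)=1$ for every vertex $v$ of every $\sigma\in\MMF(K)$,
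which is condition~(iii).
\end{proof}

\end{document}
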